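\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem{construction}[theo]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gpd}{\mathscr{G}}
\newcommand{\Ch}{\mathcal{C}h}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Atl}{(\mathbf{Atl})}
\newcommand{\RegAtl}{(\mathbf{Reg\,Atl})}
\newcommand{\SatAtl}{(\mathbf{Sat\,Atl})}
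\newcommand{\Bi}{(\mathbf{Bi})}
\newcommand{\Stacks}{(\mathbf{Stacks})}

\begin{document}

\title[A 2-category of atlases]
{A 2-category of atlases for orbifolds and differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Tommasini constructed a bicategory of reduced orbifold atlases and proved it equivalent to
the bicategory of proper, effective, \'etale Lie groupoids. We remove all three of these
hypotheses. We define a strict $2$-category $\Atl$ of sets equipped with charts that are linear
in one, usually infinite-dimensional, variable. Its morphisms are maps of sets that lift to
the charts. Neither objects nor morphisms carry any gluing data. A bicategory of fractions of
$\Atl$ is equivalent to the $2$-category of the stacks of all Hausdorff Lie groupoids, and so
is a full $2$-subcategory of $\Atl$, without any fractions. For proper groupoids, and in
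particular for all orbifolds, such a subcategory has a purely local definition in the style of
Satake, with fibers of countable dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A manifold is a set with charts. Compatibility of charts is a property, and so is smoothness
of a map. This economy is usually given up when points are allowed to have automorphisms.
Such spaces are described in one of three ways:
\begin{enumerate}[(1)]
 \item by atlases, with extra data attached to the maps and, in the non-reduced case, also to
  the overlaps of charts;
 \item by Lie groupoids and principal bibundles, which form a bicategory $\Bi$;
 \item by differentiable stacks, which form a $2$-category $\Stacks$.
\end{enumerate}
Descriptions (2) and (3) are equivalent \cite{Pr,Bl,L}. Tommasini \cite{T} proved that (1) is
equivalent to them for reduced orbifolds, that is, for groupoids that are \emph{proper},
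\emph{effective} and \emph{\'etale}. Following Pohl \cite{Po}, a morphism of atlases in
\cite{T} consists of a continuous map $f$, chosen local lifts, and a rule $\nu_f$ that
transports changes of charts. A morphism of orbifolds is a fraction of two of these. The paper
\cite{T} asks for a similar description of non-reduced orbifolds.

Here we give a description by atlases of \emph{all} Lie groupoids (Hausdorff, as in \cite{T}),
in which a morphism is just a map of sets. The idea is to put the charts on the orbit set of
a large vector bundle over the groupoid, instead of on the orbit set of the groupoid itself.
The steps are the following.

\begin{itemize}
 \item A \emph{linear chart} on a set $Z$ is a map $V\times W\to Z$, where $V$ is a manifold
  and $W$ is a vector space. A \emph{morphism} of linear atlases is a map of sets that lifts
  locally to smooth maps which are linear and split surjective in the second variable. This
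  gives a strict $2$-category $\Atl$ (Proposition~\ref{prop-2cat}).
 \item The changes of charts of an atlas form a Lie groupoid, and the lifts of a morphism form
  a bibundle. This gives a pseudofunctor $\F:\Atl\to\Bi$. We write $\W$ for the class of
  morphisms that $\F$ turns into equivalences.
 \item Every Lie groupoid has a \emph{regular atlas}, on the orbit set of its regular
  representation on test functions. Let $\RegAtl$ be the full $2$-subcategory of such atlases.

  \medskip\noindent\textbf{Theorem A} (Theorems~\ref{theo-reg} and~\ref{theo-frac}).
  \emph{The pseudofunctor $\F$ induces equivalences of bicategories}
  \[\Atl\left[\W^{-1}\right]\simeq\Bi\simeq\Stacks\qquad\textit{and}\qquad\RegAtl\simeq\Bi.\]
  \emph{Two Lie groupoids are Morita equivalent if and only if their regular atlases are
  isomorphic.}\medskip

 \item The general definition of atlas has an axiom saying that the changes of charts depend
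  on finitely many parameters. For proper groupoids a local model makes it unnecessary. A
  \emph{Satake atlas} is a family of compatible charts $(V\times W)/G$, where $G$ is a compact
  Lie group and $W$ contains each irreducible representation of $G$ countably infinitely
  often. This is essentially Satake's notion of a $V$-bundle \cite{Sa}, with a particular
  fiber. These atlases form a full $2$-subcategory $\SatAtl$ of $\Atl$.

  \medskip\noindent\textbf{Theorem B} (Theorem~\ref{theo-sat}).
  \emph{$\SatAtl$ is equivalent to the $2$-category of stacks of proper Lie groupoids. Its
  full $2$-subcategory of atlases with finite groups is equivalent to the $2$-category of all
  orbifolds, reduced or not. Two Satake atlases give equivalent stacks if and only if they are
  isomorphic.}\medskip
\end{itemize}

Several earlier works go beyond the reduced case, or describe groupoids by ordinary spaces.
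\begin{enumerate}[(a)]
 \item Merely allowing non-effective actions in the classical definition loses information
  \cite{HM}. Correct atlases for non-reduced orbifolds were given by Pronk, Scull and Tommasini
  \cite{PST} and Sibih \cite{Si}, using bimodules, and by McDuff \cite{McD}, using transition
  charts.
 \item The closest result is Joyce's bicategory of all orbifolds defined by charts \cite{J},
  which already answers the question of \cite{T}. There, an atlas includes principal bundles
  on double overlaps and coherent isomorphisms on triple overlaps, and morphisms include
  similar data.
 \item Reduced orbifolds are determined by their diffeological orbit spaces \cite{IKZ}.
  Miyamoto \cite{Mi} extended this to a larger class of effective \'etale groupoids, with
  surjective submersions as arrows, and noted that it fails for arbitrary arrows.
 \item Henriques \cite{H} describes an orbifold by a space locally of the form
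  $(V\times EG)/G$, with maps as morphisms and homotopies as $2$-morphisms. The principle of
  recording the isotropy in an auxiliary infinite-dimensional space is taken from there.
\end{enumerate}
All of these treat discrete isotropy groups. Theorems A and B allow isotropy of positive
dimension, and Theorem A needs no properness. For orbifolds, Theorem B removes the gluing data
of (a) and (b), as well as the rules $\nu_f$ and the fractions of \cite{T}.

The proofs use the Eilenberg swindle, the familiar fact that test functions on a group map
onto its smooth representations, and a smooth version of a homotopy of Dixmier and Douady
\cite{DD}. The bundles of Section~\ref{sec-sat} are smooth analogues of the universal Hilbert
bundles of Freed, Hopkins and Teleman \cite{FHT}. Recovering a groupoid from linear data is
also the theme of Tannaka duality; see \cite{Tr1} for the proper case.

The cost of our approach is the infinite dimension of the fibers. Section~\ref{sec-limits}
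shows that, for linear atlases, neither this nor the Hausdorff convention can be avoided.
Outside the proper case we do not have a local description of the regular atlases.

\section{Families of vector spaces}
Manifolds are Hausdorff and second countable, and their components may have different
dimensions. This applies also to the arrows of a Lie groupoid. As in \cite{T}, we assume the
axiom of choice.

We use the language of diffeology \cite{IZ}. A smooth structure on a set is a class of maps from
manifolds into it, called smooth, which contains the constant maps, is local on the source, and
is stable under precomposition with smooth maps. A map between two such sets is smooth if it
preserves these classes.

\begin{defin}
A \emph{family} over a manifold $M$ is a smooth map $E\to M$ whose fibers $E_x$ are real vector
spaces, with smooth addition, scalar multiplication and zero section. A \emph{morphism} of
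families is a smooth, fiberwise linear map over $M$. We call $E$ a \emph{summand} of $E'$ if
there are morphisms $R:E\to E'$ and $A:E'\to E$ with $AR=\id$. A map into a countable direct sum
of families is smooth if it is locally a finite sum of smooth maps into the terms. We write
$E^\infty$ for $E\oplus E\oplus\cdots$.
\end{defin}

\begin{construction}
Let $T$ be the disjoint union of countably infinitely many copies of $\R^n$ for each $n\geq0$.
For a submersion $q:N\to M$, let $C(q)$ be the family with fibers
\[C(q)_x:=C^\infty_c\big(q^{-1}(x)\times T\big).\]
A map $S\ni\sigma\mapsto u_\sigma\in C(q)_{a(\sigma)}$ is declared smooth if $a$ is smooth and
$(\sigma,y,\tau)\mapsto u_\sigma(y,\tau)$ is a smooth function on $(S\times_MN)\times T$ whose
support is proper over $S$. When $N$ and $M$ are points we get the space $\D:=C_c^\infty(T)$, and
$C(\id_M)=M\times\D$. Since $T\times\mathbb N\cong T$, we have $C(q)^\infty\cong C(q)$.
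\end{construction}

\begin{defin}
A \emph{model space} is a summand of $\D$. A \emph{bundle} is a family that is locally isomorphic
to a product $U\times W$, with $W$ a model space. For a Lie groupoid $\Gpd\rightrightarrows M$,
a \emph{$\Gpd$-bundle} is a bundle over $M$ with a smooth linear action of $\Gpd$.
\end{defin}

A vector space of at most countable dimension is a model space: use the isolated points of $T$.
Its smooth maps are those that are locally smooth maps into a finite-dimensional subspace. These
are the only model spaces needed for Theorem B.

\begin{lem}[Eilenberg swindle]\label{lem-swindle}
If $E^\infty$ is a summand of $E'$ and $(E')^\infty$ is a summand of $E$, then $E\cong E'$. The
same holds equivariantly for $\Gpd$-bundles.
\end{lem}

\begin{proof}
If $A:E'\to E^\infty$ has a right inverse, then $E'\cong E^\infty\oplus\ker A$. Hence
$E\oplus E'\cong E'$. By symmetry $E\oplus E'\cong E$.
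\end{proof}

Let $q:N\to M$ be a surjective submersion, with a smooth family of positive densities $\mu^x$
on its fibers. A \emph{cut-off} is a smooth function $c\geq0$ on $N$, with support proper over
$M$, such that $\int c\,d\mu^x=1$ for all $x$. Cut-offs exist: locally on $M$, divide a bump
function by its fiber integral, and then patch with a partition of unity on $M$.

\begin{lem}\label{lem-trivial}
\emph{(a)} Every bundle over $M$ is a summand of $M\times\D$.

\emph{(b)} If $q:N\to M$ is a surjective submersion, then $C(q)\cong M\times\D$.
\end{lem}

\begin{proof}
(a) Cover $M$ by countably many open sets $U_k$ over which the bundle is a summand of
$U_k\times\D$, by morphisms $R_k,A_k$. Take smooth functions $\chi_k$ with locally finite
supports $\supp\chi_k\subset U_k$ and $\sum\chi_k^2=1$. The maps $e\mapsto(\chi_kR_ke)_k$ and
$(u_k)_k\mapsto\sum\chi_kA_ku_k$ make the bundle a summand of $M\times\D^\infty\cong M\times\D$.

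(b) Cover $N$ by countably many open sets $N_k\cong U_k\times\R^{d_k}$ on which $q$ is the first
projection. We may choose them together with functions $\chi_k\in C_c^\infty(N_k)$ whose supports
are locally finite in $N$ and satisfy $\sum\chi_k^2=1$. Consider the maps
\[C(q)\longrightarrow M\times\bigoplus_kC_c^\infty(\R^{d_k}\times T)\longrightarrow C(q),\qquad
u\mapsto(\chi_ku)_k,\quad(u_k)_k\mapsto\sum_k\chi_ku_k,\]
where the $k$-th term is zero over points outside $U_k$. A smooth map $S\to C(q)$ meets, locally
on $S$, only finitely many of the sets $\supp\chi_k$. Also $q(\supp\chi_k)$ is a compact subset of
$U_k$, so the extensions by zero are smooth. Thus both maps are morphisms, and their composite is
the identity. Since $\coprod_k\R^{d_k}\times T\cong T$, the family $C(q)$ is a summand of
$M\times\D$.

Conversely, choose densities and a cut-off $c$. The map $u\mapsto c\otimes u$ and integration
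along the fibers of $q$ make $M\times\D$ a summand of $C(q)$. Each of the two families is
isomorphic to its own countable sum, so Lemma~\ref{lem-swindle} applies.
\end{proof}

For a compactly supported smooth map $u:S\to\D$ and a smooth density $\mu$ on $S$, we define
$\int u\,d\mu\in\D$ pointwise on $T$. By differentiation under the integral sign, integrating a
properly supported smooth map along the fibers of a submersion gives a smooth map into $\D$.

\begin{lem}\label{lem-integral}
Smooth linear maps $\D\to\D$ commute with integration. Hence integration is well defined in
every model space, and commutes with smooth linear maps between model spaces.
\end{lem}

\begin{proof}
Composing with evaluation at a point of $T$, it suffices to treat a smooth linear functional
$\ell$. By partitions of unity and Fubini's theorem, it suffices to treat
$I(b)=\int_a^bu(r)\,dr$ for a smooth $u:\R\to\D$. We have
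$I(b+h)-I(b)=h\int_0^1u(b+\theta h)\,d\theta$, and the last integral is a smooth function of $h$
with values in $\D$. Therefore $(\ell\circ I)'=\ell\circ u$, as required. The second statement
follows by writing a model space as the image of a smooth idempotent of $\D$.
\end{proof}

The next lemma will recover a group from its orbits.

\begin{lem}\label{lem-rigid}
Let a group $\Gamma$ act linearly on $W=W_1\oplus W_2$. Suppose that each $W_k$ is invariant and
contains a vector $u_k$ with trivial stabilizer. If $L:W\to W$ is linear and $Lw\in\Gamma w$ for all
$w$, then $L$ is the action of a unique element of $\Gamma$.
\end{lem}

\begin{proof}
The map $L$ preserves $W_1$ and $W_2$. Let $\gamma$ be the unique element with $Lu_1=\gamma u_1$.
For $w\in W_2$, write $L(u_1+w)=\gamma'(u_1+w)$. The first components give $\gamma'=\gamma$, and
then the second components give $Lw=\gamma w$. In particular $Lu_2=\gamma u_2$, and the same
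argument gives $L=\gamma$ on $W_1$.
\end{proof}

\section{Linear atlases}
\begin{defin}
A \emph{linear chart} on a set $Z$ is a triple $(V,W,\Pi)$, where $V$ is a manifold, $W$ is a model
space and $\Pi:V\times W\to Z$ is a map. For a countable collection
$\A=\{(V_i,W_i,\Pi_i)\}_{i\in I}$ of charts we put
\[M:=\coprod_iV_i,\qquad E:=\coprod_iV_i\times W_i,\qquad\Pi:=\coprod_i\Pi_i:E\longrightarrow Z.\]
For a collection $\A'$ on $Z'$ we use the same letters with primes.
\end{defin}

\begin{defin}
Let $\A,\A'$ be as above and let $F:Z\to Z'$ be a map.
\begin{itemize}
 \item A \emph{pointwise lift} of $F$ is a triple $p=(v,v',A)$, where $v\in M$, $v'\in M'$, and
  $A:E_v\to E'_{v'}$ is a smooth linear map with a smooth linear right inverse, such that
  \[\Pi'\circ A=F\circ\Pi|_{E_v}.\]
  We put $s(p):=v$ and $t(p):=v'$, and write $P_F$ for the set of pointwise lifts.
 \item A map $S\ni\sigma\mapsto(v(\sigma),v'(\sigma),A(\sigma))\in P_F$ from a manifold is a
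  \emph{smooth family} if $v$ and $v'$ are smooth and $A$ is a morphism $v^*E\to v'^*E'$ that has a
  right inverse near each point of $S$.
 \item A \emph{local lift} is a smooth family $\lambda:U\to P_F$ on an open set $U\subseteq M$, with
  $s\circ\lambda=\id_U$. In charts it is a map $(v,w)\mapsto(\widetilde f(v),A(v)w)$ over $F$.
\end{itemize}
When $\A=\A'$ and $F=\id_Z$, local lifts are called \emph{changes of charts}, and we write
$\Ch(\A):=P_{\id_Z}$.
\end{defin}

If $p\in P_F$, $q\in P_K$ and $s(q)=t(p)$, then composing the linear maps gives $qp\in P_{K\circ F}$.
This operation is associative and preserves smooth families.

\begin{defin}
The collection $\A$ is a \emph{linear atlas} if:
\begin{enumerate}[({LA}1)]
 \item $\Pi$ is surjective;
 \item whenever $\Pi(e_1)=\Pi(e_2)$, some change of charts sends $e_1$ to $e_2$;
 \item $\Ch(\A)$ admits a manifold structure for which the smooth maps $S\to\Ch(\A)$ are exactly
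  the smooth families, and $s$ is a submersion.
\end{enumerate}
A \emph{morphism} of linear atlases $\A\to\A'$ is a map $F:Z\to Z'$ such that the domains of its
local lifts cover $M$.
\end{defin}

The manifold structure in (LA3) is unique if it exists, so all three axioms are properties of the
charts. Local lifts can be composed, so linear atlases form a category under composition of maps
of sets.

\begin{lem}\label{lem-division}
Suppose that $\A'$ satisfies \emph{(LA2)}, and let $p_1,p_2\in P_F$ have the same source. Then
there is a unique $L\in\Ch(\A')$ with $p_2=Lp_1$, and it is invertible. If $p_1$ and $p_2$ vary in
smooth families, so do $L$ and $L^{-1}$.
\end{lem}

\begin{proof}
By (LA2), a vector with the same image in $Z'$ as a zero vector is itself zero. Write
$p_k=(v,v_k,A_k)$. Since $\Pi'A_1=\Pi'A_2$, we get $\ker A_1=\ker A_2$. As both maps are onto,
$A_2=LA_1$ for a unique linear bijection $L$, and $\Pi'L=\Pi'$ on $E'_{v_1}$. If $R_k$ is a right
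inverse of $A_k$, then $L=A_2R_1$ and $L^{-1}=A_1R_2$. These formulas give all the smoothness
statements.
\end{proof}

\begin{cor}
For a linear atlas $\A$, $\Ch(\A)\rightrightarrows M$ is a Lie groupoid, $E$ is a $\Ch(\A)$-bundle,
and $Z$ is the orbit set of $E$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem-division} with $F=\id_Z$ and $p_2$ an identity. It shows that inverses exist
and preserve smooth families. By (LA3) all the structure maps are smooth, and $s$ and $t$ are
submersions. The action on $E$ is smooth because the identity map of $\Ch(\A)$ is a smooth family.
The last claim is (LA1) and (LA2).
\end{proof}

\begin{exa}\label{exa-tangent}
Let $\{(V_i,G_i,\pi_i)\}$ be a countable reduced orbifold atlas in the sense of \cite{T}, with
$V_i\subseteq\R^n$. The charts $V_i\times\R^n$ of its tangent bundle satisfy (LA1) and (LA2). A real
vector space is not a finite union of proper subspaces, so a pointwise lift of the identity from
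the $i$-th chart to itself has the form $(v,gv,d_vg)$ with $g\in G_i$. The element $g$ is unique,
since the action is effective and $V_i$ is connected. It is locally constant in a smooth family,
since its finitely many level sets are closed. It follows that the tangent charts form a linear
atlas, whose groupoid is the groupoid of germs of changes of charts used in \cite{T}.
\end{exa}

\section{The 2-category of linear atlases}
\begin{defin}
Let $F_1,F_2:\A\to\A'$ be morphisms. A \emph{$2$-morphism} $\delta:F_1\Rightarrow F_2$ is a map
$\delta:P_{F_1}\to P_{F_2}$ such that:
\begin{enumerate}[({2M}1)]
 \item $s\circ\delta=s$ and $t\circ\delta=t$;
 \item $\delta(L'pL)=L'\delta(p)L$ for all composable $L\in\Ch(\A)$, $p\in P_{F_1}$, $L'\in\Ch(\A')$;
 \item $\delta$ sends local lifts to local lifts.
\end{enumerate}
The \emph{vertical composition} of $2$-morphisms is their composition as maps.
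\end{defin}

By Lemma~\ref{lem-division}, a smooth family in $P_{F_1}$ is locally of the form
$L(\sigma)\lambda(v(\sigma))$, where $\lambda$ is a local lift and $L$ is a smooth family in
$\Ch(\A')$. Hence $\delta$ preserves all smooth families.

\begin{construction}\label{cons-horizontal}
Let $\delta:F_1\Rightarrow F_2$ be as above, and let $\varepsilon:K_1\Rightarrow K_2$ be a
$2$-morphism between morphisms $\A'\to\A''$. Their \emph{horizontal composition} is defined by
\begin{equation}\label{eq-horizontal}
(\varepsilon*\delta)(qp):=\varepsilon(q)\,\delta(p)\qquad(p\in P_{F_1},\ q\in P_{K_1}).
\end{equation}
To see that this makes sense, let $r\in P_{K_1\circ F_1}$. Choose $p$ with $s(p)=s(r)$ and $q_0$ with
$s(q_0)=t(p)$. By Lemma~\ref{lem-division}, $r=(Lq_0)p$ for some $L\in\Ch(\A'')$, so $r$ has a
factorization. Taking $p$ and $q_0$ from local lifts, we see that a smooth family $r$ factors
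locally into smooth families. If $qp=q'p'$, then $p'=L'p$ for some $L'\in\Ch(\A')$, and $q=q'L'$
because the linear part of $p$ is onto. By (2M2),
$\varepsilon(q)\delta(p)=\varepsilon(q')\delta(p')$. So $\varepsilon*\delta$ is well defined and
satisfies (2M1)--(2M3).
\end{construction}

\begin{prop}\label{prop-2cat}
Linear atlases, morphisms and $2$-morphisms form a strict $2$-category $\Atl$.
\end{prop}

\begin{proof}
Morphisms, and $2$-morphisms under vertical composition, are composed as maps of sets. By
\eqref{eq-horizontal}, both bracketings of $\zeta*\varepsilon*\delta$ send $rqp$ to
$\zeta(r)\varepsilon(q)\delta(p)$. The unit laws for $*$ are (2M2). Both sides of the interchange
law send $qp$ to $\varepsilon'(\varepsilon(q))\,\delta'(\delta(p))$.
\end{proof}

\section{From linear atlases to Lie groupoids}
A \emph{bibundle} from $\Gpd\rightrightarrows M$ to $\Gpd'\rightrightarrows M'$ is a manifold $P$ with
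smooth maps $s:P\to M$ and $t:P\to M'$, a right action of $\Gpd$ along $s$, and a commuting left
action of $\Gpd'$ along $t$, such that $t$ is $\Gpd$-invariant and $s$ is a principal $\Gpd'$-bundle.
A smooth equivariant map between bibundles is always a diffeomorphism. Lie groupoids, bibundles and
such maps form a bicategory $\Bi$, whose equivalences are the Morita equivalences. It is equivalent
to the $2$-category $\Stacks$ of stacks presented by Lie groupoids; see \cite{Bl} and
\cite[\S 4]{L}. Orbifolds are the stacks presented by proper \'etale groupoids.

\begin{prop}\label{prop-functor}
The assignments $\A\mapsto\Ch(\A)$, $F\mapsto P_F$ and $\delta\mapsto\delta$ define a pseudofunctor
$\F:\Atl\to\Bi$. It is bijective on the $2$-morphisms between any two parallel morphisms.
\end{prop}

\begin{proof}
Let $F:\A\to\A'$ be a morphism and let $\lambda:U\to P_F$ be a local lift. By
Lemma~\ref{lem-division}, the map
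\[\Ch(\A')\times_{s,\,t\circ\lambda}U\longrightarrow s^{-1}(U)\subseteq P_F,\qquad
(L,v)\longmapsto L\lambda(v)\]
is a bijection, under which smooth maps correspond to smooth families. Countably many such sets $U$
cover $M$. So $P_F$ is a manifold whose smooth maps are the smooth families, and composition of
lifts makes it a bibundle. By definition, $P_{\id}$ is the identity bibundle. The map
$[q,p]\mapsto qp$, from the composite of $P_F$ and $P_K$ to $P_{K\circ F}$, is smooth and
equivariant, hence an isomorphism. These isomorphisms are natural by \eqref{eq-horizontal}, and
coherent because composition of lifts is associative and unital. Finally, (2M1)--(2M3) say exactly
that $\delta$ is a smooth equivariant map.
\end{proof}

It remains to decide which groupoids and bibundles come from $\Atl$. Let $P$ be a bibundle from
$\Gpd$ to $\Gpd'$ and let $E'$ be a $\Gpd'$-bundle. Then $P^*E':=(P\times_{M'}E')/\Gpd'$ is a
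$\Gpd$-bundle, locally trivialized by local sections of $s$ and trivializations of $E'$. Each $p\in P$
gives an isomorphism $\iota_p:(P^*E')_{s(p)}\to E'_{t(p)}$. It depends smoothly on $p$, as does its
inverse, and
\begin{equation}\label{eq-iota}
\iota_{L'pL}=L'\circ\iota_p\circ L.
\end{equation}

\begin{lem}\label{lem-criterion}
Let $\A,\A'$ be linear atlases and let $P$ be a bibundle from $\Ch(\A)$ to $\Ch(\A')$. Suppose that
there is an equivariant morphism $A:E\to P^*E'$ with a right inverse, which need not be equivariant.
Then $P\cong P_F$ for a morphism $F:\A\to\A'$. If $P$ is a Morita equivalence and $A$ is an
isomorphism, then $F$ is an isomorphism.
\end{lem}

\begin{proof}
For $e\in E_v$, choose $p\in P$ with $s(p)=v$ and put $F(\Pi e):=\Pi'(\iota_pAe)$. By
\eqref{eq-iota} this does not depend on $p$. It does not change when $(e,p)$ is replaced by
$(Le,pL^{-1})$, so $F:Z\to Z'$ is well defined. The map
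\[p\longmapsto\big(s(p),t(p),\iota_pA_{s(p)}\big)\]
is an equivariant smooth family $P\to P_F$. Composing it with local sections of $s$ gives local
lifts. So $F$ is a morphism and $P\cong P_F$. In the last case, $t:P\to M'$ is also a principal
bundle, and the same argument applied to the maps $(\iota_pA_{s(p)})^{-1}$ gives a morphism inverse
to $F$.
\end{proof}

We will also use the \emph{linking groupoid} $\mathscr L$ of a Morita equivalence $P$. It is the Lie
groupoid with objects $M\amalg M'$ and arrows $\Gpd\amalg P\amalg P^{-1}\amalg\Gpd'$. For an
$\mathscr L$-bundle $B$ we have $P^*(B|_{M'})\cong B|_M$.

\section{The regular atlas of a Lie groupoid}
\begin{construction}
Let $\Gpd\rightrightarrows M$ be a Lie groupoid. It acts smoothly on the family $C(t)$, whose fibers
are $C_c^\infty(t^{-1}(x)\times T)$, by
\[(h\cdot u)(g,\tau):=u(h^{-1}g,\tau).\]
By Lemma~\ref{lem-trivial}(b) we can choose an isomorphism $M\times\D\cong C(t)$. Composing it with
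the projection to the orbit set $Z:=C(t)/\Gpd$ gives a linear chart on $Z$. The collection consisting
of this one chart is the \emph{regular atlas} $\Reg(\Gpd)$. We identify its bundle $E$ with $C(t)$.
Lifts, and hence morphisms, do not depend on the chosen trivialization.
\end{construction}

\begin{prop}\label{prop-regular}
$\Reg(\Gpd)$ is a linear atlas, and the action on $C(t)$ gives an isomorphism of Lie groupoids
$\Gpd\cong\Ch(\Reg(\Gpd))$.
\end{prop}

\begin{proof}
Around a given unit of $\Gpd$, choose coordinates $U\times\R^d$ in which $t$ is the first projection
and the units over $U$ are $U\times\{0\}$. Let $\beta\in C_c^\infty(\R^d)$ take values in $[0,1]$,
with $\beta^{-1}(1)=\{0\}$ and with non-degenerate Hessian at $0$. Let $\tau_1$ be an isolated point
of $T$. For $x\in U$, define $u_x\in C(t)_x$ to be $\beta$ on $\{x\}\times\R^d\times\{\tau_1\}$ and zero
elsewhere. Since $\Gpd$ is Hausdorff, this is a smooth section of $C(t)$ over $U$. For an arrow $h$
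with source $x$, the function $h\cdot u_x$ equals $1$ only at $(h,\tau_1)$.

\emph{Bijectivity.} The last observation shows that $\Gpd\to\Ch(\Reg(\Gpd))$ is injective, and that
$u_x$ has trivial stabilizer in the isotropy group $\Gpd_x$. Decompose $C(t)_x$ into the functions
supported over $\tau_1$ and those supported over $T\smallsetminus\{\tau_1\}$. Using a second isolated
point of $T$, we see that both summands contain a vector with trivial stabilizer. Now let $(x,y,L)$ be
a pointwise lift of the identity. The zero vectors at $x$ and $y$ lie in one orbit, so there is an
arrow $h:x\to y$. The map $h^{-1}L$ preserves every $\Gpd_x$-orbit in $C(t)_x$. By
Lemma~\ref{lem-rigid} it belongs to $\Gpd_x$, so $L$ is the action of an arrow.

\emph{Smoothness.} A smooth map into $\Gpd$ gives a smooth family. Conversely, let $h:S\to\Gpd$ be a
map that gives a smooth family, so that $a:=s\circ h$ and $b:=t\circ h$ are smooth. Working locally,
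assume $a(S)\subseteq U$. Then
\[\psi(\sigma,g):=\big(h(\sigma)\cdot u_{a(\sigma)}\big)(g,\tau_1)\]
is a smooth function on $S\times_{b,t}\Gpd$ with support proper over $S$. The graph of $h$ is the
closed set $\psi^{-1}(1)$. Its projection to $S$ is a proper continuous bijection, so $h$ is
continuous. Moreover $h(\sigma)$ is a non-degenerate critical point of $\psi(\sigma,\cdot)$ on
$t^{-1}(b(\sigma))$. By the implicit function theorem, $h$ is smooth.

This proves (LA3) and the isomorphism. Axiom (LA1) is clear. Axiom (LA2) holds because every arrow
lies on a local section of $s$.
\end{proof}

\begin{prop}\label{prop-generator}
For every $\Gpd$-bundle $B$ there is an equivariant morphism $A:C(t)\to B$ with a right inverse.
\end{prop}

\begin{proof}
Choose a smooth positive density on $\ker dt$ along the units and translate it on the left. This gives
a smooth family of densities $\mu^x$ on the fibers $t^{-1}(x)$, invariant under left translations. Let
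$c$ be a cut-off for it. By Lemma~\ref{lem-trivial}(a) there are morphisms $R':B\to M\times\D$ and
$A':M\times\D\to B$ with $A'R'=\id$. For $u\in C(t)_x$ and $e\in B_x$, put
\[Au:=\int_{t^{-1}(x)}g\cdot A'_{s(g)}\big(u(g,\cdot)\big)\,d\mu^x(g),\qquad
(Re)(g,\cdot):=c(g)\,R'_{s(g)}\big(g^{-1}\cdot e\big).\]
If $u$ depends smoothly on $\sigma\in S$, the integrand is a smooth map $S\times_M\Gpd\to B$ with
support proper over $S$. So $A$ is smooth. If $e$ depends smoothly on $\sigma$, then
$R'(g^{-1}\cdot e)$ is a smooth map $S\times_M\Gpd\to\D$. After multiplication by $c$, its support in
$(S\times_M\Gpd)\times T$ is proper over $S$. So $R$ is smooth. We have $ARe=\int c(g)e\,d\mu^x(g)=e$.
Finally, for $h:x\to y$, left invariance and Lemma~\ref{lem-integral} give
\[A(h\cdot u)=\int_{t^{-1}(x)}hg\cdot A'_{s(g)}\big(u(g,\cdot)\big)\,d\mu^x(g)=h\cdot Au.\qedhere\]
\end{proof}

Together with Lemma~\ref{lem-criterion}, this gives:

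\begin{cor}\label{cor-full}
If $\A$ is a regular atlas and $\A'$ is any linear atlas, then every bibundle from $\Ch(\A)$ to
$\Ch(\A')$ is isomorphic to $P_F$ for a morphism $F:\A\to\A'$.
\end{cor}

\begin{prop}\label{prop-morita}
Every Morita equivalence $P$ from $\Gpd$ to $\Gpd'$ is isomorphic to $P_F$ for an isomorphism
$F:\Reg(\Gpd)\to\Reg(\Gpd')$.
\end{prop}

\begin{proof}
In the linking groupoid $\mathscr L$, let $N$ and $N'$ be the sets of arrows with source in $M$ and
in $M'$ respectively. The target map restricts to surjective submersions $q$ and $q'$ from $N$ and $N'$
onto $Y:=M\amalg M'$. Let $q'':N\times_YN'\to Y$ be their fiber product. Left translation makes $C(q)$,
$C(q')$ and $C(q'')$ into $\mathscr L$-bundles. The bundles of the two regular atlases are $C(q)|_M$
and $C(q')|_{M'}$. By Lemma~\ref{lem-criterion} it suffices to prove that $C(q)\cong C(q')$
equivariantly. By symmetry it suffices to prove this for $C(q'')$ and $C(q)$.

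Choose an isomorphism of families $\Theta:C(q')\to Y\times\D$. For $u\in C(q'')_x$ and $g\in q^{-1}(x)$,
define $u^g\in C(q')_{s(g)}$ by $u^g(k,\tau):=u(g,gk,\tau)$. Fix a smooth map $S\to Y$. The rule
$u\mapsto(g\mapsto u^g)$ identifies the smooth maps $S\to C(q'')$ over it with the smooth maps
$S\times_YN\to C(q')$ over $s$ whose support is proper over $S$. In the same way, the smooth maps
$S\to C(q)$ over it are the smooth maps $S\times_YN\to\D$ whose support is proper over $S$. Therefore
\[u\longmapsto\big(g\mapsto\Theta_{s(g)}u^g\big)\]
is an isomorphism $C(q'')\to C(q)$. It is equivariant because $(h\cdot u)^g=u^{h^{-1}g}$.
\end{proof}

\section{The equivalence with the 2-category of differentiable stacks}
\begin{theo}\label{theo-reg}
The restriction $\F:\RegAtl\to\Bi$ is an equivalence of bicategories. Hence the strict $2$-category
$\RegAtl$ is equivalent to $\Stacks$. Two Lie groupoids are Morita equivalent if and only if their
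regular atlases are isomorphic.
\end{theo}

\begin{proof}
The restriction is essentially surjective on objects by Proposition~\ref{prop-regular}. On each
category of morphisms it is essentially surjective by Corollary~\ref{cor-full}, and fully faithful by
Proposition~\ref{prop-functor}. The last statement follows from Proposition~\ref{prop-morita} and
the fact that $\F$ preserves equivalences.
\end{proof}

If all linear atlases are allowed as objects, we obtain the direct analogue of the main theorem of
\cite{T}. Let $\W$ be the class of morphisms $F$ for which $P_F$ is a Morita equivalence. We use
Pronk's axioms (BF1)--(BF5) for a right bicalculus of fractions \cite[\S2.1]{Pr}, recalled in
\cite[\S5]{T}. We also use the sufficiency part of \cite[Proposition~24]{Pr}. It says that a
pseudofunctor $\F$ sending $\W$ to equivalences induces an equivalence on the bicategory of fractions,
provided that:
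\begin{enumerate}[({EF}1)]
 \item $\F$ is essentially surjective on objects;
 \item for each $P:\F(\A)\to\F(\A')$ there are $w\in\W$ and $F$ with $P\circ\F(w)\cong\F(F)$;
 \item $\F$ is bijective on the $2$-morphisms between any two parallel morphisms.
\end{enumerate}

\begin{theo}\label{theo-frac}
The class $\W$ admits a right bicalculus of fractions, and $\F$ induces an equivalence
$\Atl[\W^{-1}]\to\Bi$.
\end{theo}

\begin{proof}
Conditions (EF1) and (EF3) are Propositions~\ref{prop-regular} and~\ref{prop-functor}. For any $\A$,
Corollary~\ref{cor-full} gives a morphism $w:\Reg(\Ch(\A))\to\A$ in $\W$. Applying the same corollary to
$P\circ\F(w)$ gives (EF2).

The class $\W$ contains the equivalences and is closed under composition and $2$-isomorphism. These
are (BF1), (BF2) and (BF5). Let $w\in\W$ and let $K$ be a morphism with the same target. By (EF2)
applied to $\F(w)^{-1}\circ\F(K)$, and by (EF3), there are $w'\in\W$ and $K'$ with $Kw'\cong wK'$. This
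is (BF3).

By (EF3), composition with $w\in\W$ gives a bijection from the $2$-morphisms $F_1\Rightarrow F_2$ to the
$2$-morphisms $wF_1\Rightarrow wF_2$, and all of these are invertible. This gives the existence part of
(BF4), with an identity as auxiliary morphism. Given two solutions with auxiliary morphisms
$v,v'\in\W$, axiom (BF3) provides $u\in\W$, $u'$ and $vu\cong v'u'$. The compatibility required in
(BF4) holds after composition with $w$, by the interchange law. By the bijection above it holds before
composition too.
\end{proof}

Restricting to the atlases whose groupoids are proper, effective and \'etale gives a bicategory
equivalent to the one of \cite{T}. On objects, the comparison is Example~\ref{exa-tangent}.

\section{Satake atlases, proper groupoids and orbifolds}\label{sec-sat}
Let $G$ be a compact Lie group. A \emph{$G$-universe} is a countable direct sum of finite-dimensional
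real representations of $G$ in which every irreducible representation occurs infinitely often. For
finite $G$ it is $\R[G]^\infty$.

\begin{defin}
Let $X$ be a second countable Hausdorff space and let $\varpi:Z\to X$ be a map from a set. A
\emph{Satake chart} is a linear chart $(V,W,\Pi)$ on $Z$ for which there is a compact Lie group $G$,
acting smoothly on $V$ and making $W$ a $G$-universe, such that:
\begin{enumerate}[({S}1)]
 \item $\varpi\Pi(v,w)=\pi(v)$ for a map $\pi:V\to X$ that induces a homeomorphism from $V/G$ onto an
  open set;
 \item $\Pi$ induces a bijection $(V\times W)/G\to\varpi^{-1}(\pi(V))$.
\end{enumerate}
A \emph{Satake atlas} is a countable collection of Satake charts such that the sets $X_i:=\pi_i(V_i)$
cover $X$ and:
\begin{enumerate}[({S}1)]\setcounter{enumi}{2}
 \item every point of $\pi_i^{-1}(X_j)$ lies in the domain of a change of charts from the $i$-th chart
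  to the $j$-th chart.
\end{enumerate}
\end{defin}

The action of $G$ on $V$ is arbitrary; it may be trivial.

\begin{lem}\label{lem-satake}
A Satake atlas $\A$ is a linear atlas. The groupoid $\Ch(\A)$ is proper, its orbit space is $X$, and its
restriction to $V_i$ is $G_i\ltimes V_i$. If all the $G_i$ are finite, it is \'etale.
\end{lem}

\begin{proof}
Axiom (LA1) is clear. For (LA2), compose a change of charts given by (S3) with an element of $G_j$ given
by (S2).

Let $\R^n$ be a faithful representation of $G_j$. The standard basis, as a vector of $(\R^n)^n$, has
trivial stabilizer. So $W_j$ satisfies the hypothesis of Lemma~\ref{lem-rigid} for every subgroup of
$G_j$. Let $(v,v',L)$ be a pointwise lift of the identity from the $j$-th chart to itself. By (S2) we have
$v'=gv$ for some $g$, and $g^{-1}L$ preserves the orbits of the stabilizer of $v$. By
Lemma~\ref{lem-rigid}, such lifts are exactly the triples $(v,gv,g)$ with $g\in G_j$. Since $G_j$ is an
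embedded submanifold of $\mathrm{GL}_n(\R)$, their smooth families are the smooth maps into
$G_j\times V_j$.

Let $\lambda$ be a change of charts from $U\subseteq V_i$ to the $j$-th chart. By
Lemma~\ref{lem-division}, the map $(g,v)\mapsto g\lambda(v)$ identifies $G_j\times U$ with the set of
elements of $\Ch(\A)$ from $U$ to $V_j$, and smooth maps with smooth families. So the elements from $V_i$
to $V_j$ form a principal $G_j$-bundle over $\pi_i^{-1}(X_j)$. This gives (LA3) and every claim except
properness.

Let $K\subseteq V_i\times V_j$ be compact. Since $X$ is Hausdorff, the set of pairs $(v,v')\in K$ with
$\pi_i(v)=\pi_j(v')$ is compact. Let $K_0$ be its projection to $V_i$. Then $(s,t)^{-1}(K)$ is closed in
the restriction of the principal bundle to $K_0$, so it is compact.
\end{proof}

Call a proper Lie groupoid $\Gpd$ \emph{charted} if its objects form a countable disjoint union
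$\coprod V_i$ with $\Gpd|_{V_i}=G_i\ltimes V_i$, for compact Lie groups $G_i$. We use the linearization
theorem of Weinstein and Zung \cite{We,Z,CS} in the following form. Through every object $x$ of a proper
Lie groupoid there is a submanifold $V$, transverse to the orbits, on which the groupoid restricts to an
action groupoid of the isotropy group of $x$. Pulling back to countably many such submanifolds that
together meet every orbit, we see that every proper Lie groupoid is Morita equivalent to a charted one.
If the given groupoid is \'etale, the groups $G_i$ are finite.

Fix a charted groupoid $\Gpd$. Its orbit space $X$ is Hausdorff, locally compact and second countable.
Let $X_i\subseteq X$ be the image of $V_i$. A \emph{bundle over} an open set $\Omega\subseteq X$ will mean
an equivariant bundle on the preimage of $\Omega$, and morphisms and summands will be equivariant. If
$\Omega$ is the image of an invariant open set $U\subseteq V_i$, restriction identifies bundles over
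$\Omega$ with $G_i$-bundles on $U$. The inverse is pullback along the Morita equivalence. We call a bundle
over $\Omega$:
\begin{itemize}
 \item \emph{tame} if locally on $\Omega$ it is a countable direct sum of bundles of finite rank;
 \item \emph{locally universal} if $\Omega$ is covered by images of invariant open sets
  $U\subseteq V_i$ on which it is isomorphic to $U\times W$, with $W$ a $G_i$-universe.
\end{itemize}
Locally universal bundles are tame, and $B^\infty$ is tame whenever $B$ is.

\begin{prop}\label{prop-absorb}
If $E$ is locally universal and $B$ is tame over $\Omega$, then $B$ is a summand of $E$.
\end{prop}

\begin{proof}
\emph{The local statement.} Over a relatively compact invariant open set, a $G$-vector bundle of finite
rank is a summand of the product with a finite-dimensional representation. Indeed, by the Peter--Weyl
theorem a finite-dimensional invariant space of smooth sections spans its fibers there, and an invariant
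metric splits the evaluation map (compare \cite[\S2]{Se}). Taking countable sums, $B$ is locally a summand
of the product with a universe.

Let $\R^\infty$ have basis $e_1,e_2,\dots$. A universe $W$ is isomorphic to $W\otimes\R^\infty$. We can
therefore choose a locally finite sequence of open sets $O_m\subseteq\Omega$, and compact sets
$K_m\subset O_m$ covering $\Omega$, with the following property. Over $O_m$ we have
$E=U\times(W\otimes\R^\infty)$ in some chart, and there are morphisms $R_m:B\to E$ and $A_m:E\to B$ with
$A_mR_m=\id$, such that $R_m$ takes values in $W\otimes e_1$ and $A_m$ vanishes on $W\otimes e_n$ for
$n\geq2$.

\emph{A homotopy.} Choose smooth functions $\theta_n:\R\to[0,\pi/2]$ with $\theta_n(r)=0$ for
$r\leq1/(n+1)$ and $\theta_n(r)=\pi/2$ for $r\geq1/n$. Define endomorphisms of $\R^\infty$ by
\[J_re_n:=\cos\theta_n(r)\,e_n+\sin\theta_n(r)\,e_{2n},\]
and let $Q_r$ be the transpose of $J_r$. The vector $Q_re_n$ is a combination of $e_n$ and, for even $n$,
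of $e_{n/2}$, with smooth coefficients. So $J$ and $Q$ are smooth maps $\R\times\R^\infty\to\R^\infty$.
For $1/(k+1)\leq r\leq1/k$, the vectors $J_re_n$ are $e_1,\dots,e_{k-1}$, a unit vector in the span of $e_k$
and $e_{2k}$, and the $e_{2n}$ with $n>k$. They are orthonormal. Letting $J_r$ and $Q_r$ act on
$W\otimes\R^\infty$, we get
\begin{equation}\label{eq-homotopy}
Q_rJ_r=\id,\qquad J_0=Q_0=\id,\qquad A_mJ_1=0,\qquad Q_1R_m=0.
\end{equation}

\emph{Patching.} Suppose that morphisms $R,A$ with $AR=\id$ are given over an open set $\Omega'$ containing
$K_1\cup\dots\cup K_{m-1}$; for $m=1$ take $\Omega'$ empty. Choose functions $\varphi:\Omega\to[0,\pi/2]$
and $\rho:\Omega\to[0,1]$, smooth in the charts and with compact support in $O_m$, such that
$\varphi=\pi/2$ on an open neighborhood $\Omega''$ of $K_m$ and $\rho=1$ on $\supp\varphi$. They exist by
averaging bump functions on $U$. Over $\Omega'\cap O_m$ put
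\[\widetilde R:=\cos\varphi\;J_\rho R+\sin\varphi\;R_m,\qquad
\widetilde A:=\cos\varphi\;AQ_\rho+\sin\varphi\;A_m.\]
Wherever $\sin\varphi\neq0$ we have $\rho=1$, so \eqref{eq-homotopy} gives
$\widetilde A\widetilde R=\id$. The new pair equals $(R,A)$ outside $\supp\rho$, and equals $(R_m,A_m)$ over
$\Omega'\cap\Omega''$. It therefore extends to $\Omega'\cup\Omega''$, which contains $K_1\cup\dots\cup K_m$.
The $m$-th step changes nothing outside $O_m$. By local finiteness the process is eventually constant near
each point, and it gives the required pair over $\Omega$.
\end{proof}

\begin{cor}\label{cor-universal}
\emph{(a)} Any two locally universal bundles over $\Omega$ are isomorphic.

\emph{(b)} There is a bundle $E$ over $X$ with $E|_{V_i}\cong V_i\times W_i$ for every $i$, where $W_i$ is a
$G_i$-universe.
\end{cor}

\begin{proof}
Part (a) follows from Proposition~\ref{prop-absorb} and Lemma~\ref{lem-swindle}. For (b), number the charts,
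and suppose that the bundle has been constructed over $X_1\cup\dots\cup X_m$ with the required form for
$i\leq m$. The product $V_{m+1}\times W_{m+1}$ defines a bundle over $X_{m+1}$. Both bundles are locally
universal over the intersection of their domains. So they can be glued along an isomorphism given by (a),
and we continue by induction.
\end{proof}

\begin{theo}\label{theo-sat}
The pseudofunctor $\F$ restricts to an equivalence from $\SatAtl$ to the full sub-bicategory of $\Bi$ on the
proper Lie groupoids. It also restricts to an equivalence from the Satake atlases with finite groups to the
proper \'etale groupoids, hence to the $2$-category of all orbifolds. Every Morita equivalence between the
groupoids of two Satake atlases is induced by an isomorphism of the atlases.
\end{theo}

\begin{proof}
By Lemma~\ref{lem-satake} and Proposition~\ref{prop-functor}, both restrictions are defined and are
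bijective on $2$-morphisms.

\emph{Objects.} It suffices to realize a charted groupoid $\Gpd$ by a Satake atlas with the same groups
$G_i$. Take $E$ as in Corollary~\ref{cor-universal}(b), and let $Z:=E/\Gpd$ with its projection to $X$. The
maps $V_i\times W_i\to Z$ satisfy (S1) and (S2), because $\Gpd|_{V_i}=G_i\ltimes V_i$. Local sections of $s$
give (S3). So they form a Satake atlas $\A$. The action on $E$ is a smooth functor $\Gpd\to\Ch(\A)$. On the
arrows from $V_i$ to $V_j$ it is a map of principal $G_j$-bundles over $\pi_i^{-1}(X_j)$, so it is an
isomorphism.

\emph{Morphisms.} Let $\A,\A'$ be Satake atlases and let $P$ be a bibundle from $\Ch(\A)$ to $\Ch(\A')$. It
induces a continuous map $f:X\to X'$. Over each $X'_j$ the bundle $E'$ is a countable sum of bundles of finite
rank, so the same holds for $P^*E'$ over $f^{-1}(X'_j)$. Thus $P^*E'$ is tame, and it is a summand of $E$ by
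Proposition~\ref{prop-absorb}. Lemma~\ref{lem-criterion} gives a morphism $F$ with $P\cong P_F$.

\emph{Equivalences.} If $P$ is a Morita equivalence, its linking groupoid is proper, and it is charted by the
charts of $\A$ and $\A'$ together. Both $E$ and $E'$ extend to locally universal bundles on it. These are
isomorphic by Corollary~\ref{cor-universal}(a). So $E\cong P^*E'$, and the last part of
Lemma~\ref{lem-criterion} applies.
\end{proof}

\section{The limits of the description}\label{sec-limits}
\begin{rem}
\emph{Theorem A covers every Lie groupoid that a linear atlas could describe.} Suppose that in (LA3) we
allowed $\Ch(\A)$ to be a non-Hausdorff manifold. Embed each model space in $\D$. On the arrows from $V_i$ to
$V_j$, the maps $s$, $t$ and the functions $(v,v',L)\mapsto(Lw)(\tau)$, for $w\in W_i$ and $\tau\in T$, are
smooth and separate points. So $\Ch(\A)$ would be Hausdorff anyway.
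\end{rem}

\begin{prop}
\emph{(a)} There is a proper Lie groupoid with compact orbit space that is not Morita equivalent to the
groupoid of any linear atlas with finite-dimensional fibers.

\emph{(b)} No full $2$-subcategory of $\Atl$ consisting of atlases with finite-dimensional fibers is mapped
by $\F$ equivalently onto the reduced orbifolds.
\end{prop}

\begin{proof}
The isotropy groups of $\Ch(\A)$ act faithfully on the fibers of $E$, and this property of a bundle is
preserved by Morita equivalences.

(a) We use a known example; see \cite{LO,Tr2}. Take the bundle of groups $\R^2/\mathbb Z^2$ over the circle
with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The weights of a representation
of finite rank form a finite subset of $\mathbb Z^2$ that is invariant under the monodromy. No eigenvalue of
this matrix is a root of unity, so all the weights vanish. Thus no such representation is faithful.

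(b) All the fibers of an atlas for the point have the same dimension $r$. Consider the map from the point to
the origin of $[\R^n/\{\pm1\}^n]$. A morphism of atlases inducing it would give a linear surjection from
$\R^r$ onto a faithful representation of $\{\pm1\}^n$. Such a representation has dimension at least $n$, so
this is impossible for $n>r$.
\end{proof}

\end{document}
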